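\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\vep}{\varepsilon}

\title{Exact demand tracking and global control for a conservation law\\
modeling a highly re-entrant factory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the demand tracking problem for the continuum model of a re-entrant factory whose velocity $\lambda(x,W)$ depends on the production stage $x$ and on the total mass $W$. We assume that $\lambda_W\le0<(W\lambda)_W$, and no smallness of the data. A bounded demand can be met exactly for all time, with bounded mass, if and only if its upper mean is less than the capacity of the factory. The production plan that meets it is unique. It is reached from every initial state in one production cycle, and an explicit feedback makes it globally stable with vanishing backlog. For arbitrary bounded demands, the optimal $L^p$ tracking error is given to leading order by a convex problem. The proofs rest on a nonlinear comparison of clocks, which shows that any two bounded solutions with the same in-flux approach each other exponentially. The same method yields the unique time-optimal changeover between any two states. Finally, we give a necessary and sufficient condition for the output feedback of Coron and Wang to stabilize an equilibrium globally.
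\end{abstract}
{\bf Keywords:}\quad Conservation law, nonlocal velocity, demand tracking, time-optimal control, global stabilization, re-entrant manufacturing system.\\
{\bf 2020 MR Subject Classification:}\quad 35L65, 49K20, 93B05, 93C20, 93D15.

\section{Introduction and main results}

This paper is concerned with the control of the equation
\begin{equation}\label{eq}
\rho_t(t,x)+(\rho(t,x)\lambda(x,W(t)))_x=0,\qquad W(t)=\int_0^1\rho(t,x)\,dx,
\end{equation}
for $t\ge0$ and $0\le x\le1$, where $\lambda\in C^1([0,1]\times[0,\infty))$ is positive. Armbruster et al.\ \cite{Armbruster} proposed it, with $\lambda=\lambda(W)$, to describe a semiconductor factory: $\rho$ is the density of parts at stage $x$ and $W$ is the work in progress. The dependence on $x$ was studied by Shang and Wang \cite{SW}. The initial state, the control and the output are
\begin{equation}\label{data}
\rho(0,x)=\rho_0(x),\qquad u(t)=\rho(t,0)\lambda(0,W(t)),\qquad y(t)=\rho(t,1)\lambda(1,W(t)).
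\end{equation}
Except in Sections 2 and 6, we assume that
\begin{equation}\label{H}
\lambda_W(x,W)\le0,\qquad (W\lambda(x,W))_W>0. \tag{H}
\end{equation}
In words, additional load slows each part down but increases the total rate of work. Examples are the standard velocity $1/(1+W)$ of \cite{LaMarca,CKW} and, more generally, $1/(a(x)+b(x)W)$ with $a>0$ and $b\ge0$.

The main purpose of the model is to choose the in-flux $u\ge0$ so that the out-flux $y$ follows a demand $y_d$. In the \emph{Demand Tracking Problem} one wants $y-y_d$ to be small. In the \emph{Backlog Problem} one wants the same for
\[
\beta(t)=\int_0^t(y(s)-y_d(s))\,ds .
\]
La Marca et al.\ \cite{LaMarca} treated both problems numerically. Coron, Kawski and Wang \cite{CKW} and Shang and Wang \cite{SW} proved that a penalized tracking cost has a minimizer on a finite time interval. These results do not say which demands can be met, by which control, or whether that control is stable.

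Later work concerns finite time intervals or equilibria. For $\lambda=\lambda(W)$, Coron and Wang proved controllability of the state, and of the out-flux over a fixed period \cite{CW12}. They also introduced an output feedback and proved that it stabilizes nonzero equilibria locally \cite{CW13}. Chen, Liu and Wang \cite{CLW} made this result global for $\lambda=A/(B+W)$; see also \cite{GHW}. Other feedback laws for constant equilibria are studied in \cite{KK,COCV}. For $\lambda=\lambda(x,W)$, Chu, Shang and Wang \cite{CSW} obtained controllability near the zero state and stabilization to it. The time-optimal step between equilibria was found in \cite{CKW} for $\lambda=1/(1+W)$. We know of no earlier result on the tracking of large time-dependent demands over an unbounded time interval, or on the global stabilization of a nonzero state with a general velocity $\lambda(x,W)$.

To describe our results, let
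\begin{equation}\label{Q}
\Theta(W):=\int_0^1\frac{dx}{\lambda(x,W)},\qquad Q(W):=\frac{W}{\Theta(W)} .
\end{equation}
These are the lead time and the flux of the equilibrium $Q(W)/\lambda(x,W)$, which has mass $W$. Under \eqref{H}, $Q$ increases strictly to a limit $Q_\infty\in(0,\infty]$, the \emph{capacity}. Our main result, Theorem \ref{thm-track}, says that a bounded demand is the out-flux of a solution with bounded mass on $[0,\infty)$ if and only if
\begin{equation}\label{sub}
\inf_{h>0}\ \sup_{t\ge0}\ \frac1h\int_t^{t+h}y_d(s)\,ds<Q_\infty .
\end{equation}
The demand may be discontinuous and may exceed the capacity on long time intervals. The solution is unique, it depends on the future demand with exponentially fading weight, and it can be joined exactly from every initial state in one production cycle. An explicit feedback stabilizes it globally and removes the backlog (Theorem \ref{thm-feedback}). Without \eqref{sub}, the optimal $L^p$ tracking error equals, to leading order in the horizon, the distance from $y_d$ to an explicit convex set (Theorem \ref{thm-convex}).

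We also prove that a complete changeover between two arbitrary states is time-optimal exactly when the new batch follows the old one without a gap (Theorem \ref{thm-time}). This extends the result of \cite{CKW} and answers, under \eqref{H}, a question of Karafyllis and Krstic \cite{KK}. Lastly, without \eqref{H}, we determine when the feedback of \cite{CW13} is globally stabilizing, for the gains $0\le k<1$ that keep the in-flux nonnegative (Theorem \ref{thm-CW}).

The main difficulty is to obtain stability uniformly in time. Gronwall's inequality gives constants that grow exponentially, and the Lyapunov functions of \cite{CW13,CLW} are tied to an equilibrium. Moreover, when $\lambda$ depends on $x$, no change of time straightens the characteristics, and oscillations of $W$ compress and stretch the density. We give each part its own clock, which compares its progress in two solutions. The clocks define an auxiliary factory with velocity $1/(\nu+W)$. Because parts do not overtake each other, its mass dominates the masses of both solutions, and a balance of work gives exponential decay (Theorem \ref{thm-fading}).

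Several ingredients are classical. Balances of work are standard for processor-sharing queues \cite{PW}, and \eqref{sub} is a burstiness condition in the sense of Cruz \cite{Cruz}. Controls for nonlocal conservation laws have been built from backward solutions before; see \cite{Bayen}. The construction of a bounded plan from the future of the output is known as stable inversion \cite{DCP}.

Section 2 fixes the notation. Section 3 contains the stability estimate and Section 4 the time-optimal control. The tracking problems are solved in Section 5, and the output feedback is studied in Section 6. The appendix contains two basic lemmas and the proof of Lemma \ref{lem-exist}.

\section{Preliminaries}

We write $L^\infty_+$ for the nonnegative functions in $L^\infty$, $a_+:=\max\{a,0\}$, and
\[
\|g\|_*:=\max_{0\le x\le1}\Big|\int_0^xg(z)\,dz\Big|,\qquad
L(M):=\max_{[0,1]\times[0,M]}\frac1\lambda .
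\]
We extend $\lambda$ by $\lambda(0,W)$ for $x<0$ and by $\lambda(1,W)$ for $x>1$. Given a continuous function $W\ge0$, the characteristic $\xi(s;t,x)$ is the solution of
\[
\frac{d\xi}{ds}=\lambda(\xi,W(s)),\qquad \xi(t;t,x)=x .
\]

We use the following result of \cite[Theorem 3.1, Remarks 3.1 and 3.2]{SW}. For $\rho_0\in L^\infty_+(0,1)$ and $u\in L^\infty_+(0,T)$, problem \eqref{eq}--\eqref{data} has a unique weak solution in $C^0([0,T];L^1(0,1))\cap L^\infty((0,T)\times(0,1))$. It is nonnegative, it has a trace at each $x$, and it is obtained from the data by solving $d\rho/ds=-\lambda_x\rho$ along the characteristics. Its mass is Lipschitz continuous, with $W'=u-y$. We call such a solution a \emph{trajectory}. A trajectory on $[0,\infty)$ is one whose restriction to each $[0,T]$ is a trajectory. Objects attached to a second trajectory $\ov\rho$ carry a bar.

We label the characteristics by $a\ge-1$, and define the cumulative data $G$, as follows:
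\[
\begin{array}{lll}
\xi_a:=\xi(\cdot\,;0,-a),\quad & G(a):=-\int_0^{-a}\rho_0(x)\,dx,\quad & -1\le a\le0,\\[2mm]
\xi_a:=\xi(\cdot\,;a,0), & G(a):=\int_0^au(s)\,ds, & a\ge0 .
\end{array}
\]
The curve $\xi_a$ starts at time $a_+$ and reaches $x=1$ at a time $E(a)$, which is $\infty$ if it never does. Where it is finite, $E$ is continuous and strictly increasing, and we denote its inverse by $\alpha$. The interval $[0,E(0)]$ is the first \emph{production cycle}. Mass is conserved between characteristics, so
\begin{equation}\label{mass}
\int_0^{\xi_a(t)}\rho(t,x)\,dx=G(t)-G(a)\quad(a_+\le t\le E(a)),\qquad W(t)=G(t)-G(\alpha(t)).
\end{equation}
Hence $y=(G\circ\alpha)'$. For $t>E(0)$ this reads
\begin{equation}\label{alpha}
y(t)=u(\alpha(t))\alpha'(t),\qquad
\alpha'(t)=\frac{\lambda(1,W(t))}{\lambda(0,W(\alpha(t)))}\,
e^{-\int_{\alpha(t)}^t\lambda_x(\xi_{\alpha(t)}(s),W(s))ds}.
\end{equation}

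We shall often use three consequences of this description.
\begin{itemize}
\item[(P1)] If $W\le M$, each characteristic stays in $[0,1]$ for a time at most $L(M)$. Along it, $\rho$ changes by a factor bounded above and below in terms of $M$.
\item[(P2)] Let $\lambda_W\le0$. The time a characteristic needs to cross $[0,1]$ is at most $\Theta(M)$ if $W\le M$ meanwhile, and at least $\Theta(M)$ if $W\ge M$.
\item[(P3)] If $\rho$ is a trajectory on $[0,T]$, then $\rho(T-t,1-x)$ is a trajectory for the velocity $\lambda(1-x,W)$, with in-flux $y(T-t)$ and out-flux $u(T-t)$. Thus a final state and an out-flux in $L^\infty_+$ determine a unique trajectory. This reversal preserves \eqref{H} and $Q$, and changes $\|\cdot\|_*$ by a factor at most $2$.
\end{itemize}

\section{Stability with respect to the data, uniformly in time}

\begin{thm}\label{thm-fading}
Assume \eqref{H}. For every $R>0$ there exist $C,\gamma>0$ such that, for every $T>0$, any two trajectories on $[0,T]$ with $\rho,\ov\rho\le R$ satisfy
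\begin{equation}\label{fading}
\|\rho(T)-\ov\rho(T)\|_*\le C\Big(e^{-\gamma T}\|\rho_0-\ov\rho_0\|_*
+\sup_{0\le s\le T}e^{-\gamma(T-s)}\Big|\int_s^T(u-\ov u)\,dt\Big|\Big).
\end{equation}
\end{thm}

\begin{proof}
Let $0<\gamma\le1$, and let $\vep$ be the expression in parentheses in \eqref{fading}. Constants depend only on $\lambda$ and $R$; until $\gamma$ is fixed in Step 3, they are independent of $\gamma$. Put $L=L(R)$ and take $\nu$ from Lemma \ref{lem-clock} with $M=R$.

Continue both trajectories with zero in-flux for $t>T$. Then $W,\ov W\le R$, and both vanish for $t\ge T+L$. By (P1), the functions $W,\ov W,G,\ov G$ have Lipschitz constants at most $C$. Let $\mu$ be the measure $dG$ on $[-1,T]$, and set
\[
\Delta:=\ov G-G,\qquad f(t):=|\Delta(t)-\Delta(\ov\alpha(t))|,\qquad h(t):=(\ov W(t)-W(t))_+ .
\]
By the definition of $\vep$,
\begin{equation}\label{Delta}
|\Delta(T)-\Delta(a)|\le\vep e^{\gamma(T-a_+)},\qquad a\ge-1 .
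\end{equation}
Since $\ov\alpha(t)_+\ge t-L$ and $\Delta$ is constant on $[T,\infty)$, it follows that
\begin{equation}\label{f}
f(t)\le C\vep e^{\gamma(T-t)}\ \text{ for }t\ge0,\qquad f(t)=0\ \text{ for }t\ge T+L .
\end{equation}

\emph{Step 1. The clocks.} For $a\in[-1,T]$, define $\varphi_a$ on $[a_+,\infty)$ by
\begin{equation}\label{clock}
\varphi_a'(t)=\min\Big\{1,\frac{\nu+W(\varphi_a(t))}{\nu+\ov W(t)}\Big\},\qquad\varphi_a(a_+)=a_+ .
\end{equation}
The right-hand side is Lipschitz continuous in $\varphi_a$ and lies between $\nu/(\nu+R)$ and $1$. Hence $\varphi_a(t)\le t$. All the clocks solve the same equation, so
\begin{equation}\label{order}
\varphi_a(t)\le\varphi_b(t)\qquad\text{for }a\le b,\ t\ge b_+ .
\end{equation}
Define the continuous function $\tau$ by $\varphi_a(\tau(a))=E(a)$. Lemma \ref{lem-clock} gives $\xi_a(\varphi_a(t))\le\ov\xi_a(t)$. Therefore, with $L_1:=L(\nu+R)/\nu$,
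\begin{equation}\label{tau}
\max\{E(a),\ov E(a)\}\le\tau(a)\le a_++L_1 .
\end{equation}
Moreover, $1-\varphi_a'\le\nu^{-1}(\ov W(t)-W(\varphi_a))_+\le Ch(t)+C(t-\varphi_a)$. By Gronwall's inequality,
\begin{equation}\label{lag}
0\le t-\varphi_a(t)\le C\int_{a_+}^{a_++L_1}h(s)\,ds,\qquad a_+\le t\le a_++L_1 .
\end{equation}

\emph{Step 2. The auxiliary factory.} We remove a part as soon as its own clock, or the clock of a later part, has run out. That is, we put
\[
\wh E(a):=\min_{a\le b\le T}\tau(b),\qquad
S(t):=\{a\in[-1,T]\colon a\le t<\wh E(a)\},\qquad \wh W(t):=\mu(S(t)).
\]
Since $E$ and $\ov E$ are increasing, \eqref{tau} gives $\max\{E,\ov E\}\le\wh E\le\tau$. By \eqref{mass},
\[
W(t)=\mu\{a\colon a\le t<E(a)\},\qquad \ov W(t)\le\mu\{a\colon a\le t<\ov E(a)\}+f(t).
\]
Consequently,
\begin{equation}\label{dom}
W\le\wh W\le C,\qquad\ov W\le\wh W+f .
\end{equation}

The key fact is that
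\begin{equation}\label{key}
W(\varphi_a(t))\le\wh W(t)\qquad\text{for all }a\in S(t).
\end{equation}
To prove it, let $b\in[-1,T]$ be a label present in $\rho$ at time $\varphi_a(t)$, that is, $b\le\varphi_a(t)<E(b)$. We show that $b\in S(t)$. Clearly $b\le t$, so we need $\tau(b')>t$ for every $b'\in[b,T]$. If $b'\ge a$, this holds because $\wh E(a)>t$. If $b\le b'<a$, then \eqref{order} gives
\[
\varphi_{b'}(t)\le\varphi_a(t)<E(b)\le E(b'),
\]
and again $\tau(b')>t$. This proves \eqref{key}.

From \eqref{clock}, \eqref{dom} and \eqref{key} we obtain, for $a_+\le t<\wh E(a)$,
\begin{equation}\label{rate}
\frac{1}{\nu+\wh W(t)+f(t)}\le\frac{1}{\nu+\max\{W(\varphi_a(t)),\ov W(t)\}}
=\frac{\varphi_a'(t)}{\nu+W(\varphi_a(t))} .
\end{equation}

\emph{Step 3. The balance of work.} Multiply \eqref{rate} by $e^{2\gamma t}$ and integrate over $(a_+,\wh E(a))$. On the right, enlarge the interval to $(a_+,\tau(a))$, use
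\[
e^{2\gamma t}\le e^{2\gamma\varphi_a(t)}+2\gamma e^{2\gamma(a_++L_1)}(t-\varphi_a(t))
\]
together with \eqref{lag}, and substitute $s=\varphi_a(t)$. The result is
\[
\int_{a_+}^{\wh E(a)}\frac{e^{2\gamma t}\,dt}{\nu+\wh W+f}
\le\int_{a_+}^{E(a)}\frac{e^{2\gamma s}\,ds}{\nu+W}
+C\gamma\int_{a_+}^{a_++L_1}e^{2\gamma t}h\,dt .
\]
Now integrate with respect to $\mu(da)$. Since $\mu$ has bounded density, Fubini's theorem gives
\begin{equation}\label{work}
\int_0^\infty e^{2\gamma t}\Big(\frac{\wh W}{\nu+\wh W+f}-\frac{W}{\nu+W}\Big)dt
\le C\gamma\int_0^\infty e^{2\gamma t}h\,dt .
\end{equation}
All the integrands are bounded and have compact support. By \eqref{dom}, $\wh W-W\ge(h-f)_+$. Thus the difference in parentheses is at least
\[
\frac{\nu(\wh W-W)}{(\nu+\wh W)(\nu+W)}-\frac f\nu\ \ge\ c_1h-Cf
\]
for some $c_1>0$. Fix $\gamma$ so small that the factor $C\gamma$ in \eqref{work} is at most $c_1/2$. Then, by \eqref{f},
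\[
\int_0^\infty e^{2\gamma t}h\,dt\le C\int_0^\infty e^{2\gamma t}f\,dt\le C\vep e^{2\gamma T}.
\]
The same argument applies with $\rho$ and $\ov\rho$ exchanged. Hence
\begin{equation}\label{WL1}
\int_{(T-L)_+}^T|W-\ov W|\,dt\le C\vep .
\end{equation}

\emph{Step 4. The final states.} Let $x\in[0,1]$, and let $a,\ov a$ be the labels of the characteristics of $\rho,\ov\rho$ through $(T,x)$. By \eqref{WL1} and Gronwall's inequality, these curves differ by at most $C\vep$ on $[(T-L)_+,T]$. Both start in this time interval and have speed at least $1/L$, so $|a-\ov a|\le C\vep$. By \eqref{mass} and \eqref{Delta},
\[
\Big|\int_0^x(\ov\rho-\rho)(T,z)\,dz\Big|\le|\Delta(T)-\Delta(\ov a)|+|G(a)-G(\ov a)|\le C\vep .
\]
This is \eqref{fading}.
\end{proof}

\begin{rem}
If $\lambda=\lambda(W)$ is nonincreasing, then \eqref{H} is also necessary for Theorem \ref{thm-fading}. Indeed, apply \eqref{fading} to two equilibria and let $T\to\infty$. This gives $|W-\ov W|\le C|Q(W)-Q(\ov W)|$ on bounded sets. Hence $Q'=(W\lambda)'$ never vanishes, and it is positive at $0$.
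\end{rem}

\section{Time-optimal control between arbitrary states}

\begin{defn}
A \emph{changeover} from $\rho_0$ to $\rho_1$ in time $T$ is a trajectory on $[0,T]$ with $\rho(0)=\rho_0$, $\rho(T)=\rho_1$ and $E(0)\le T$. It is \emph{tight} if $E(0)=T$.
\end{defn}

The condition $E(0)\le T$ means that the whole final state is produced by the control. Remark \ref{rem-generic} shows that it is automatic for a generic target.

\begin{thm}\label{thm-time}
Assume \eqref{H}, and let $\rho_0,\rho_1\in L^\infty_+(0,1)$. There is exactly one tight changeover from $\rho_0$ to $\rho_1$. Let $T^*$ be its duration. A changeover in time $T$ exists if and only if $T\ge T^*$, and the tight one is the only changeover in time $T^*$.
\end{thm}

\begin{proof}
Existence is contained in the following lemma, which is proved in the appendix. The moving target will be needed in Section 5.

\begin{lem}\label{lem-exist}
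Assume \eqref{H}, and let $\rho_0\in L^\infty_+(0,1)$.

{\rm(i)} Let $T\mapsto\sigma_T\in L^\infty_+(0,1)$, $T\ge0$, be bounded in $L^\infty$ and continuous in $L^1$. Then, for some $T\le\Theta(\|\rho_0\|_{L^1}+\sup_s\|\sigma_s\|_{L^1})$, there is a tight changeover from $\rho_0$ to $\sigma_T$ in time $T$.

{\rm(ii)} If there is a tight changeover from $\rho_0$ to $\rho_1$ in time $\ov T$, then there is a changeover from $\rho_0$ to $\rho_1$ in every time $T>\ov T$.
\end{lem}

Let $\ov\rho$ be a tight changeover in time $\ov T$, and let $\rho$ be any changeover between the same states in time $T$. It remains to show that $\ov T\le T$, with equality only if $\rho=\ov\rho$. Put
\begin{equation}\label{AB}
A(t):=\int_0^1\rho_0(x)\mathbf 1_{\{\xi(t;0,x)<1\}}\,dx,\qquad
B(t):=\int_0^1\rho_1(x)\mathbf 1_{\{\xi(t;T,x)>0\}}\,dx .
\end{equation}
Thus $A$ is the initial mass that has not yet left, and $B$ is the final mass that has already entered. Both are Lipschitz continuous, $A$ is nonincreasing and $B$ is nondecreasing. Since $E(0)\le T$, they count different parts, so $V:=A+B\le W$ on $[0,T]$. A tight changeover contains no other parts, so $\ov A+\ov B=\ov W$ and $\ov u=\ov B'$.

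Extend $V$ and $W$ continuously by constants outside $[0,T]$. Take $\nu$ from Lemma \ref{lem-clock}, with $M\ge\max\{\sup W,\sup\ov W\}$. Let $\varphi$ and $\psi$ be the solutions on $[0,\ov T]$ of
\[
z'(t)=\min\Big\{1,\frac{\nu+V(z(t))}{\nu+\ov W(t)}\Big\}
\]
with $\varphi(0)=0$ and $\psi(\ov T)=T$. Since $V\le W$, Lemma \ref{lem-clock} yields
\begin{equation}\label{two}
\xi(\varphi(t);0,x)\le\ov\xi(t;0,x),\qquad\xi(\psi(t);T,x)\ge\ov\xi(t;\ov T,x).
\end{equation}
In particular,
\begin{equation}\label{tail}
\xi(\varphi(\ov T);0,0)\le\ov\xi(\ov T;0,0)=1\le\xi(T;0,0).
\end{equation}
So $\varphi(\ov T)\le T=\psi(\ov T)$, and therefore $0\le\varphi\le\psi\le T$ on $[0,\ov T]$.

By \eqref{two}, $\ov W\le A(\varphi)+B(\psi)$. By the monotonicity of $A$ and $B$, the same sum bounds $V(\varphi)$ and $V(\psi)$. Hence both $\varphi'/(\nu+V(\varphi))$ and $\psi'/(\nu+V(\psi))$ are at least $1/(\nu+A(\varphi)+B(\psi))$. It follows that
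\begin{align*}
\ov T&\le\int_0^{\ov T}\Big(\frac{\nu+A(\varphi)}{\nu+V(\varphi)}\,\varphi'
+\frac{B(\psi)}{\nu+V(\psi)}\,\psi'\Big)dt\\
&=\int_0^{\varphi(\ov T)}\frac{\nu+A}{\nu+V}\,ds+\int_{\psi(0)}^T\frac{B}{\nu+V}\,ds\ \le\ T .
\end{align*}

Suppose that $\ov T=T$. The first integrand in the last line is positive, so $\varphi(\ov T)=T$. Then $\varphi=\psi$, and $\varphi(t)=t$ because $\varphi'\le1$. Thus $\ov W\le V\le W$. By \eqref{tail}, $\rho$ is tight as well, and exchanging the two trajectories gives $W=\ov W$. Finally $u=B'=\ov B'=\ov u$.
\end{proof}

\begin{rem}\label{rem-generic}
If $E(0)>T$, then $\rho(T)=(\rho_0\circ g)g'$ on $(\xi_0(T),1)$, where $g=\xi(0;T,\cdot)$. Fix $\rho_0$ and an integer $j$, and consider all trajectories with $T\le j$, $W\le j$ and $\xi_0(T)\le1-1/j$. Their maps $g$ form a relatively compact subset of $C^1([1-1/j,1])$, with $g'$ bounded away from zero. Hence their final states, restricted to $(1-1/j,1)$, form a relatively compact subset of $L^1$. Such a family is nowhere dense in $\{0\le\rho_1\le R\}$ with the $L^1$ metric, as one sees by adding small fast oscillations. Therefore, outside a meager set of targets, $T^*$ is the minimal time among all controls.
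\end{rem}

\begin{rem}
Let $\lambda=\lambda(W)$ satisfy \eqref{H}, and let $\rho_1$ be constant. The feedback $u=\rho_1\lambda(W)$ reaches $\rho_1$ in finite time, and Karafyllis and Krstic \cite[Section 3]{KK} asked whether a smaller terminal time is possible. In the absence of disturbances it is not, whatever $\rho_0$ is. Indeed, $\rho$ is now constant along characteristics. So a control that reaches $\rho_1$ at a time $T\le E(0)$ has $\rho(t,0)=\rho_1$ on $(0,T)$, and coincides with the feedback. This applies in particular to the tight changeover. Any other control that reaches $\rho_1$ is a changeover, and needs a time $T>T^*$.
\end{rem}

\section{Demand tracking and backlog problems}

\begin{thm}\label{thm-track}
Assume \eqref{H}, and let $y_d\in L^\infty_+(0,\infty)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The demand satisfies \eqref{sub}.
\item[\rm(b)] There is a trajectory on $[0,\infty)$ with $W$ and $\beta$ bounded.
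\item[\rm(c)] There is a trajectory on $[0,\infty)$ with $W$ bounded and $y=y_d$.
\end{itemize}
When they hold, we have in addition:

{\rm(i)} The trajectory in {\rm(c)} is unique and bounded. We denote it by $\rho_d$, its mass by $W_d$ and its in-flux by $u_d$. For every $R$ there exist $C,\gamma>0$, independent of $T$, such that every trajectory $\rho\le R$ on $[0,T]$ satisfies
\begin{equation}\label{inverse}
\|\rho(t)-\rho_d(t)\|_*\le C\Big(e^{-\gamma(T-t)}+\sup_{t\le s\le T}e^{-\gamma(s-t)}|\beta(s)-\beta(t)|\Big),\qquad0\le t\le T.
\end{equation}

{\rm(ii)} For every $\rho_0\in L^\infty_+(0,1)$ there is exactly one trajectory from $\rho_0$ with $W$ bounded and $y=y_d$ on $(E(0),\infty)$. Its in-flux is bounded, and its first cycle has length $T^*\le\Theta(\|\rho_0\|_{L^1}+\sup W_d)$. If another trajectory from $\rho_0$ has $W$ bounded and $y=y_d$ on $(T,\infty)$, where $T$ is not less than the length of its own first cycle, then $T>T^*$.
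\end{thm}

\begin{proof}
Condition \eqref{sub} holds if and only if there exist $0\le c<Q_\infty$ and $K\ge0$ such that
\begin{equation}\label{bucket}
\int_s^ty_d\le c(t-s)+K,\qquad0\le s\le t .
\end{equation}
Clearly (c) implies (b). If (b) holds with $W\le M$, then Lemma \ref{lem-cap}(i) gives \eqref{bucket} with $c=Q(M)$ and $K=M+2\sup|\beta|$. So (b) implies (a).

Assume (a). By (P3), there is a trajectory $\rho^n$ on $[0,n]$ with out-flux $y_d$ and $\rho^n(n)=0$. Lemma \ref{lem-cap}(ii), in reversed time, bounds its mass independently of $n$. By (P1), $\rho^n\le R_0$ for some $R_0$ independent of $n$. Theorem \ref{thm-fading}, in reversed time, gives
\[
\|\rho^n(t)-\rho^m(t)\|_*\le Ce^{-\gamma(n-t)},\qquad t\le n\le m .
\]
Hence $\rho^n(t)$ converges in $\|\cdot\|_*$, and weakly-$*$ in $L^\infty$, to a function $\rho_d(t)$ with values in $[0,R_0]$. Fix $T$, and let $\widetilde\rho$ be the trajectory on $[0,T]$ with out-flux $y_d$ and final state $\rho_d(T)$. By the same theorem,
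\[
\|\widetilde\rho(t)-\rho^n(t)\|_*\le C\|\rho_d(T)-\rho^n(T)\|_*\longrightarrow0,\qquad0\le t\le T.
\]
So $\rho_d=\widetilde\rho$ on $[0,T]$. Since $T$ is arbitrary, (c) follows.

Estimate \eqref{inverse} is Theorem \ref{thm-fading} in reversed time on $[t,T]$. Now let a trajectory have $W$ bounded and $y=y_d$ on $(t_0,\infty)$. By (P1) it is bounded. Letting $T\to\infty$ in \eqref{inverse}, we find
\begin{equation}\label{unique}
\rho(t)=\rho_d(t),\qquad t\ge t_0 .
\end{equation}
With $t_0=0$ this completes the proof of (i).

For (ii), Lemma \ref{lem-exist}(i) with $\sigma_T=\rho_d(T)$ gives a tight changeover from $\rho_0$ to $\rho_d(T^*)$ in some time $T^*$ with the stated bound. Continue it by $\rho_d$. Consider any trajectory from $\rho_0$ with $W$ bounded and $y=y_d$ on $(T,\infty)$, where $E(0)\le T\le T^*$. By \eqref{unique}, it is a changeover to $\rho_d(T^*)$ in time $T^*$, followed by $\rho_d$. By Theorem \ref{thm-time}, it is the trajectory just constructed. This proves the last assertion. By \eqref{unique}, every trajectory as in the first assertion is a tight changeover followed by $\rho_d$. Given two of them, the same argument, applied with the longer first cycle as $T^*$, shows that they coincide.
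\end{proof}

\begin{rem}
Estimate \eqref{inverse} shows that every bounded trajectory with small backlog is close to $\rho_d$, except near the final time. It also shows that a finite forecast suffices in practice: one backward solve over a horizon $h$ determines $\rho_d(t)$ with an error $Ce^{-\gamma h}$.
\end{rem}

We next stabilize the plan $\rho_d$. Fix $\kappa>0$ and consider the feedback
\begin{equation}\label{fb}
u(t)=\big(u_d(t)-\kappa I(t)\big)_+,\qquad I(t):=\beta(t)+W(t)-W_d(t).
\end{equation}
This is a form of the classical base-stock rule of inventory theory. It measures only the out-flux and the total mass.

\begin{thm}\label{thm-feedback}
Assume \eqref{H}, and let $y_d\in L^\infty_+(0,\infty)$ satisfy \eqref{sub}. For every $R>0$ there exist $C,\gamma>0$ such that, if $0\le\rho_0\le R$, the closed-loop system \eqref{eq}, \eqref{data}, \eqref{fb} has a unique trajectory, which is bounded and satisfies
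\begin{equation}\label{decay}
\|\rho(t)-\rho_d(t)\|_*+|\beta(t)|\le C\,e^{-\gamma\int_0^ty_d}\,\|\rho_0-\rho_d(0)\|_*,\qquad t\ge0 .
\end{equation}
Suppose moreover that $\int_0^\infty y_d=\infty$ and
\begin{equation}\label{transl}
\lim_{h\to0^+}\ \sup_{t\ge0}\int_t^{t+1}|y_d(s+h)-y_d(s)|\,ds=0 .
\end{equation}
Then $\|y-y_d\|_{L^p(t,t+1)}\to0$ as $t\to\infty$, for every $p\in[1,\infty)$.
\end{thm}

Condition \eqref{transl} holds for periodic demands, for uniformly continuous ones, and for those whose variation on $[t,t+1]$ is bounded in $t$.

\begin{proof}
Along any trajectory, $I'=u-u_d$. Thus \eqref{fb} is equivalent to the scalar equation
\[
I'=-\min\{u_d,\kappa I\},\qquad I(0)=W(0)-W_d(0).
\]
This determines $I$, hence $u$, hence $\rho$. The function $I$ keeps its sign and $|I|$ is nonincreasing. If $I(0)\le0$, then $I=I(0)e^{-\kappa t}$. If $I(0)>0$, then
\[
I'\le-\frac{u_d\,I}{\max\{I(0),\|u_d\|_{L^\infty}/\kappa\}} .
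\]
Put $D(t):=\int_0^ty_d$. Since $\int_0^tu_d\ge D(t)-W_d(0)$ and $D(t)\le t\|y_d\|_{L^\infty}$, in both cases
\begin{equation}\label{I}
|I(t)|\le Ce^{-\gamma_1D(t)}\|\rho_0-\rho_d(0)\|_*
\end{equation}
for some $\gamma_1>0$.

The in-flux is bounded, and $\int_s^tu=\int_s^ty_d+[W_d+I]_s^t$ satisfies \eqref{bucket} with a larger $K$. By Lemma \ref{lem-cap}(ii) and (P1), $\rho$ is bounded in terms of $R$. Since $|\int_s^t(u-u_d)|\le|I(s)|$, Theorem \ref{thm-fading} gives, for some $\gamma_2>0$,
\[
\|\rho(t)-\rho_d(t)\|_*\le Ce^{-\gamma_2t}\|\rho_0-\rho_d(0)\|_*+C\sup_{0\le s\le t}e^{-\gamma_2(t-s)}|I(s)| .
\]
Choose $\gamma\le\gamma_1$ with $\gamma\|y_d\|_{L^\infty}\le\gamma_2$. Then \eqref{decay} follows from \eqref{I} and $\beta=I-(W-W_d)$.

Suppose now that $D(t)\to\infty$, so that $W-W_d$ and $u-u_d$ tend to zero. Let $\Phi:=E_d\circ\alpha$, where $E_d=\alpha_d^{-1}$ is the exit time for $\rho_d$. By \eqref{alpha}, for large $t$,
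\[
y=(y_d\circ\Phi)\,\Phi'+((u-u_d)\circ\alpha)\,\alpha',\qquad\Phi'=\frac{\alpha'}{\alpha_d'\circ\Phi}.
\]
The two characteristics released at time $\alpha(t)$ are uniformly close for large $t$, by Gronwall's inequality. Hence $\Phi(t)-t\to0$. By \eqref{alpha} and the uniform continuity of $\lambda_x$ and $W_d$, also $\Phi'(t)\to1$. By \eqref{transl}, $y_d$ is a limit of bounded Lipschitz functions in the norm $\sup_t\|\cdot\|_{L^1(t,t+1)}$, and for each such function $g$ we have $(g\circ\Phi)\Phi'-g\to0$ at infinity. Therefore $\|y-y_d\|_{L^1(t,t+1)}\to0$. The case $p>1$ follows because $y$ and $y_d$ are bounded.
\end{proof}

Finally, we drop \eqref{sub} and consider the $L^p$ tracking error studied in \cite{CKW,SW}. Define the convex set
\[
\mathcal K_T:=\Big\{z\in L^\infty_+(0,T)\colon\int_0^tz\le Q_\infty t\ \text{ for }0<t\le T\Big\}.
\]

\begin{thm}\label{thm-convex}
Assume \eqref{H}, and fix $\rho_0\in L^\infty_+(0,1)$, $R>0$ and $p\in[1,\infty)$. As $T\to\infty$, uniformly for $0\le y_d\le R$,
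\[
\inf_{u\in L^\infty_+(0,T)}\|y-y_d\|_{L^p(0,T)}
=\inf_{z\in\mathcal K_T}\|z-y_d\|_{L^p(0,T)}+o(T^{1/p}).
\]
\end{thm}

\begin{proof}
All norms are those of $L^p(0,T)$. Given $u$, let $z_1:=\min\{y,y_d\}$. By Lemma \ref{lem-cap}(i), $\int_0^tz_1\le Q_\infty t+W(0)$. Let $z=z_1$ at the times $t$ where $\int_0^tz_1>W(0)$, and $z=0$ elsewhere. Then $z\in\mathcal K_T$ and
\[
\|z-y_d\|\le\|y-y_d\|+(R^{p-1}W(0))^{1/p}.
\]
This gives one inequality.

Conversely, let $z\in\mathcal K_T$. Replacing $z$ by $\min\{z,y_d\}$, we may assume that $z\le R$. Then $\int_0^tz\le c_0t$ with $c_0:=\min\{Q_\infty,R\}$. Fix $\theta\in(0,1)$, and choose $c$ and $M$ with $\theta c_0<c<Q(M)$. Put
\[
M_1:=\frac{MQ(M)}{Q(M)-c},\qquad t_0:=\Theta(W(0)),\qquad t_1:=t_0+\Theta(M_1),\qquad t_2:=\frac{c\,t_1}{c-\theta c_0}.
\]
For $T>t_2$, take the trajectory on $[t_0,T]$ with final state $0$ and out-flux $y=\theta z\mathbf 1_{(t_2,T)}$. By the choice of $t_2$, we have $\int_{t_1}^sy\le c(s-t_1)$ for all $s\in[t_1,T]$. Lemma \ref{lem-cap}(ii), in reversed time, shows that its mass at time $t_1$ is at most $M_1$. On $(t_0,t_1)$ its out-flux vanishes, so its mass is at most $M_1$ there, and by (P2) its state at time $t_0$ is zero. The zero in-flux also steers $\rho_0$ to zero at time $t_0$. Joining the two pieces, we obtain a trajectory from $\rho_0$ with
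\[
\|y-y_d\|\le\|z-y_d\|+(1-\theta)RT^{1/p}+C_\theta,
\]
where $C_\theta$ does not depend on $T$, $z$ or $y_d$. It remains to let $T\to\infty$ and then $\theta\to1$.
\end{proof}

\section{Global stabilization by output feedback}

In this section \eqref{H} is not assumed. Fix $W_e>0$, and put $u_e:=Q(W_e)$ and $\rho_e(x):=u_e/\lambda(x,W_e)$. The feedback of Coron and Wang \cite{CW13} is
\begin{equation}\label{CWfb}
u(t)-u_e=k\,(y(t)-u_e).
\end{equation}
We take $0\le k<1$. During the first cycle, the closed-loop system reduces to
\begin{equation}\label{first}
W(t)=W(0)+(1-k)\Big(u_et-\int_{\xi(0;t,1)}^1\rho_0(x)\,dx\Big).
\end{equation}
The right-hand side lies in $[0,W(0)+u_et]$ and is Lipschitz continuous with respect to $W$ in the norm of $L^1(0,t)$. So Picard iteration gives a unique $W$, and then $y$, $u$ and $\rho$. We repeat this cycle by cycle. The cycles cannot accumulate, because $W(t)\le W(0)+(1-k)u_et$. Thus each $\rho_0\in L^\infty_+(0,1)$ gives a unique closed-loop trajectory on $[0,\infty)$.

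\begin{thm}\label{thm-CW}
Let $0\le k<1$, and assume one of the following.
\begin{itemize}
\item[\rm1.] $\lambda_W\le0$ and, if $k=0$, $\limsup_{W\to\infty}Q(W)>u_e$.
\item[\rm2.] $\lambda$ does not depend on $x$.
\end{itemize}
Then $\rho_e$ is globally asymptotically stable in $L^\infty_+(0,1)$ under \eqref{CWfb} if and only if
\begin{equation}\label{cross}
(W-W_e)(Q(W)-u_e)>0\qquad\text{for all }W\ge0,\ W\ne W_e .
\end{equation}
If \eqref{cross} holds, $Q'(W_e)>0$ and $\lambda_x$ is locally Lipschitz, then every trajectory converges exponentially.
\end{thm}

In particular, under \eqref{H} every equilibrium $\rho_e$ is globally stabilized by every $k\in[0,1)$.

\begin{proof}
For $t\ge E(0)$, \eqref{mass} gives $W(t)=\int_{\alpha(t)}^tu$ and $\int_{\alpha(t)}^ty=W(\alpha(t))$. Hence
\begin{equation}\label{renewal}
W(t)=kW(\alpha(t))+(1-k)u_e\,(t-\alpha(t)).
\end{equation}
Assume \eqref{cross}. We first prove that
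\begin{equation}\label{Wconv}
\lim_{t\to\infty}W(t)=W_e,\qquad
\sup_{t\ge0}|W(t)-W_e|\to0\ \text{ as }\|\rho_0-\rho_e\|_{L^\infty}\to0,
\end{equation}
and that the first limit is exponential if $Q'(W_e)>0$.

\emph{Case 1.} Let $M_t:=W(0)+(1-k)u_et$. For $0<t\le E(0)$, (P2) gives $t\le\Theta(M_t)$, that is, $Q(M_t)\le(1-k)u_e+W(0)/t$. If $E(0)=\infty$, then $\limsup Q\le(1-k)u_e$, contrary to our assumptions. So $E(0)<\infty$.

Let $M>W_e$ be such that $W<M$ on $[0,E(0)]$. At a first time with $W(t)=M$, \eqref{renewal} and (P2) would give $M\le kM+(1-k)u_e\Theta(M)$. This means $Q(M)\le u_e$, contrary to \eqref{cross}. So $W<M$ for all time. In the same way, a bound $W>m$ on $[0,E(0)]$, with $0<m<W_e$, persists. The constant $W_e$ satisfies \eqref{first} for all $t$, with $\rho_e$ (extended by its formula to $x<0$) in place of $\rho_0$. Subtracting and using Gronwall's inequality, we get $|W-W_e|\le C\|\rho_0-\rho_e\|_{L^\infty}$ up to time $\min\{E(0),2\Theta(W_e)\}$. For $\rho_0$ near $\rho_e$ this time is $E(0)$, by (P2). The second part of \eqref{Wconv} follows.

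Let $W^+$ and $W^-$ be the upper and lower limits of $W$ at infinity. By \eqref{renewal} and (P2), $W^+\le u_e\Theta(W^+)$ and $W^-\ge u_e\Theta(W^-)$. Then \eqref{cross} gives $W^+\le W_e\le W^-$.

If $Q'(W_e)>0$, choose $r$ with $u_e\Theta'(W_e)<r<1$. For small $\delta$, the bound $|W-W_e|\le\delta$ on $[\alpha(t),t]$ implies $|W(t)-W_e|\le(k+(1-k)r)\delta$. Since $t-\alpha(t)$ is bounded, the convergence is exponential.

\emph{Case 2.} Now $Q(W)=W\lambda(W)$, and $\rho$ is constant along characteristics. The workload $Z:=\int_0^1\big(\frac1{1-k}-x\big)\rho\,dx$ satisfies
\begin{equation}\label{Z}
Z'=u_e-Q(W).
\end{equation}
If $Z>W_e/(1-k)$, then $W>W_e$ and $Z'<0$. So $Z$ is bounded. The mass in $(0,\frac12)$ is at most $2Z$. The mass in $(\frac12,1)$ is either part of the initial mass, or equal to the mass in $(0,\frac12)$ at an earlier time. Hence $W$ is bounded.

Let $\eta(s):=s\log(s/u_e)-s+u_e\ge0$ and
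\[
\mathcal H:=\int_0^1\rho\log\rho\,dx+\int_0^W\Big(\log\frac{\lambda(w)}{u_e}-1\Big)dw .
\]
The first term has derivative $u\log(u/\lambda)-y\log(y/\lambda)$. By the convexity of $\eta$,
\[
\mathcal H'=\eta(u)-\eta(y)\le-(1-k)\eta(y).
\]
By Jensen's inequality, $\mathcal H\ge\int_0^W\log(Q(w)/u_e)\,dw$, with equality at $\rho_e$. By \eqref{cross}, this integral is strictly decreasing in $W$ before $W_e$ and strictly increasing after it. Since $\mathcal H$ is nonincreasing, we obtain the second part of \eqref{Wconv}, and also $\int_0^\infty\eta(y)\,dt<\infty$.

For every $\delta>0$ we have $|s-u_e|\le\delta+C_\delta\eta(s)$. As $W'=(1-k)(u_e-y)$, the oscillation of $W$ on $[\alpha(t),t]$ tends to zero. Then \eqref{renewal} gives $W-u_e\Theta(W)\to0$, and so $W\to W_e$.

For the rate we use \cite[Theorem 4.2]{CW13}: if $\lambda=\lambda(W)$, $W_e\lambda'(W_e)/\lambda(W_e)>-1$ and $|k|<1$, then closed-loop solutions that start close enough to $\rho_e$ in $L^2$ converge to it exponentially in $L^2$. The condition on $\lambda$ is $Q'(W_e)>0$. The theorem applies from some time on, because $\rho(t)\to\rho_e$, as we now deduce from \eqref{Wconv} alone.

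\emph{Convergence of the density.} Between two times $s<t$, the flux $\rho\lambda$ on a characteristic is multiplied by
\[
\frac{\lambda(\xi(t),W(t))}{\lambda(\xi(s),W(s))}\,e^{-\int_s^t\lambda_x(\xi,W)} .
\]
This factor is $1$ if $W\equiv W_e$. If $|W-W_e|\le\delta$, it differs from $1$ by at most $\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to0$, and $\omega(\delta)\le C\delta$ when $\lambda_x$ is locally Lipschitz.

Fix $k_1\in(k,1)$. Suppose that $|W-W_e|\le\delta\le1$ on $[t_0,\infty)$, with $k(1+\omega(\delta))\le k_1$. Let $F(t)$ be the flux at the point where the characteristic through $(t,1)$ enters $[t_0,\infty)\times[0,1]$. By \eqref{CWfb},
\[
|u(t)-u_e|\le k_1|F(t)-u_e|+u_e\,\omega(\delta).
\]
Each crossing takes a time at most $L=L(W_e+1)$. Iterating back to time $t_0$, we find that $d(t):=\|\rho(t)\lambda(\cdot,W(t))-u_e\|_{L^\infty}$ satisfies
\[
d(t)\le Ck_1^{(t-t_0)/L}d(t_0)+C\omega(\delta),\qquad t\ge t_0 .
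\]
In view of \eqref{Wconv}, the choice $t_0=0$ gives stability, large $t_0$ gives convergence, and $t_0=t/2$ gives the exponential rate.

\emph{Necessity of \eqref{cross}.} Global convergence excludes other equilibria, so $Q\ne u_e$ away from $W_e$. Since $Q(0)=0$, it remains to rule out that $Q<u_e$ on both sides of $W_e$. In Case 2, $Z$ would then be nondecreasing by \eqref{Z}, and a trajectory with $Z(0)$ large would not converge.

In Case 1, take $m>W_e$ and start from the equilibrium of mass $m$. Extend the trajectory to $t<0$ by this equilibrium, and let $\alpha(t)$ denote the entry time, possibly negative, of the characteristic that exits at time $t$. Put $v=Q(m)$ for $t<0$ and $v=u_e>Q(m)$ for $t>0$. As in \eqref{renewal},
\[
W(t)=kW(\alpha(t))+(1-k)\int_{\alpha(t)}^tv .
\]
We have $W'(0+)=(1-k)(u_e-Q(m))>0$. At a first time $t>0$ with $W(t)=m$, (P2) would give $m>km+(1-k)Q(m)\Theta(m)=m$. So $W>m$ for all $t>0$, and the trajectory does not converge to $\rho_e$.
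\end{proof}

\begin{rem}
In Case 2, a change of time turns \eqref{renewal} into a scalar equation of the type studied by Cooke and Yorke \cite{CY} and by Londen \cite{Londen}, who proved closely related results on the asymptotics of bounded solutions. The use of an entropy for fluid models of queues goes back to Bramson \cite{Bramson}.
\end{rem}

\appendix
\section{Appendix}

\subsection{Basic lemmas}

\begin{lem}\label{lem-clock}
Assume \eqref{H}. For every $M>0$ there exists $\nu>0$ with the following property. Let $W,\ov W$ be continuous functions with values in $[0,M]$, let $\xi,\ov\xi$ be characteristics for them, and let $z\in C^1$ satisfy
\[
z'(t)\le\min\Big\{1,\frac{\nu+W(z(t))}{\nu+\ov W(t)}\Big\},\qquad\xi(z(t_0))=\ov\xi(t_0).
\]
Then $\xi(z(t))\le\ov\xi(t)$ for $t\ge t_0$, and $\xi(z(t))\ge\ov\xi(t)$ for $t\le t_0$.
\end{lem}

\begin{proof}
By compactness, $(W\lambda)_W+\nu\lambda_W\ge0$ on $[0,1]\times[0,M]$ for small $\nu>0$. So $\lambda$ is nonincreasing and $(\nu+W)\lambda$ is nondecreasing in $W\in[0,M]$. Considering $\ov w\le w$ and $\ov w>w$ separately, we get
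\[
\min\Big\{1,\frac{\nu+w}{\nu+\ov w}\Big\}\lambda(x,w)\le\lambda(x,\ov w),\qquad x\in\mathbb R,\quad w,\ov w\in[0,M].
\]
Hence $(\xi\circ z)'\le\lambda(\xi\circ z,\ov W(t))$. The comparison principle for ordinary differential equations concludes the proof.
\end{proof}

\begin{lem}\label{lem-cap}
Assume \eqref{H}. Let $\rho$ be a trajectory, and let $M>0$.

{\rm(i)} If $W\le M$ on $[s,t]$, then $\int_s^ty\le Q(M)(t-s)+W(s)$.

{\rm(ii)} Fix $t>0$, $0\le c<Q(M)$ and $K\ge0$. If $W(0)\le M$ and $\int_s^tu\le c(t-s)+K$ for all $s\in[0,t]$, then
\[
W(t)\le\frac{(M+K)\,Q(M)}{Q(M)-c}.
\]
\end{lem}

\begin{proof}
The function $\chi(x):=\Theta(M)^{-1}\int_0^xdz/\lambda(z,M)$ increases from $0$ to $1$. By \eqref{eq},
\[
\frac d{dt}\int_0^1\chi\rho\,dx=P-y,\qquad\frac d{dt}\int_0^1(1-\chi)\rho\,dx=u-P,\qquad
P:=\frac1{\Theta(M)}\int_0^1\frac{\lambda(x,W)}{\lambda(x,M)}\,\rho\,dx .
\]
Since $W\lambda$ increases with $W$, we have $P\le Q(M)$ if $W\le M$, and $P\ge Q(M)$ if $W\ge M$. The first identity gives (i).

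For (ii), suppose that $W(t)>M$, and let $s<t$ be the last time at which $W(s)=M$. The second identity gives $Q(M)(t-s)\le M+c(t-s)+K$. So $t-s\le(M+K)/(Q(M)-c)$. The claim follows from $W(t)\le M+K+c(t-s)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-exist}}

Extend all profiles by zero outside $(0,1)$. For a continuous function $w\ge0$, with characteristics $\xi^w$, put
\[
A[w](t):=\int_{-\infty}^{\xi^w(0;t,1)}\rho_0\,dx,\qquad
B_T[w](t):=\int_{\xi^w(T;t,0)}^\infty\sigma_T\,dx .
\]
These are the quantities \eqref{AB}. On a bounded time interval, and for $w$ in a bounded set, they are uniformly Lipschitz in $t$. They depend continuously on $(w,T)$ in the uniform norm.

We claim that if
\begin{equation}\label{fix}
w=A[w]+B_T[w]\ \text{ on }[0,T],\qquad\xi^w(T;0,0)\ge1,
\end{equation}
then $w$ is the mass of a changeover from $\rho_0$ to $\sigma_T$ in time $T$. Indeed, $B_T[w](0)=0$ and $u:=B_T[w]'\in L^\infty_+(0,T)$. Solve the linear equation with velocity $\lambda(x,w(t))$ and data $\rho_0,u$ on the half-line $x>0$. At time $T$, the mass released before time $t$ lies between $\xi^w(T;t,0)$ and $\xi^w(T;0,0)$, and it equals the integral of $\sigma_T$ over this interval. Hence the solution at time $T$ equals $\sigma_T$ on $(0,1)$, and no released mass has passed $x=1$. The mass in $(0,1)$ at time $t$ is therefore $A[w](t)+B_T[w](t)=w(t)$. So this solution satisfies \eqref{eq}, which proves the claim.

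(i) Let $M:=\|\rho_0\|_{L^1}+\sup_s\|\sigma_s\|_{L^1}$ and $\Omega:=\{w\in C^0([0,\Theta(M)])\colon0\le w\le M\}$. By (P2), for $w\in\Omega$ there is a unique $T(w)\le\Theta(M)$ with $\xi^w(T(w);0,0)=1$. It depends continuously on $w$. The map $w\mapsto A[w]+B_{T(w)}[w]$ is continuous from $\Omega$ into a compact subset of $\Omega$. Schauder's theorem gives a solution of \eqref{fix} with $T=T(w)$, that is, a tight changeover.

(ii) Take $\sigma_T\equiv\rho_1$. Let $\ov W$ be the mass of the tight changeover, extended by $\|\rho_1\|_{L^1}$ to $[\ov T,T]$. Then $\ov W=A[\ov W]+B_{\ov T}[\ov W]$ on $[0,T]$. Since $\lambda_W\le0$, both $A[w]$ and $B_T[w]$ are nondecreasing in $w$ on $[0,T]$. Also $B_T[\ov W]\le B_{\ov T}[\ov W]$, because characteristics are increasing. Hence $w\mapsto A[w]+B_T[w]$ maps $\{w\in C^0([0,T])\colon0\le w\le\ov W\}$ continuously into a compact subset of itself, and has a fixed point. As $w\le\ov W$, we have $\xi^w(T;0,0)\ge\xi^{\ov W}(\ov T;0,0)=1$. So \eqref{fix} holds. \qed

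\begin{thebibliography}{99}

\bibitem{Armbruster} D. Armbruster, D. Marthaler, C. Ringhofer, K. Kempf and T.-C. Jo, A continuum model for a re-entrant factory, \emph{Oper. Res.} 54 (2006), 933--950.

\bibitem{Bayen} A. Bayen, J.-M. Coron, N. De Nitti, A. Keimer and L. Pflug, Boundary controllability and asymptotic stabilization of a nonlocal traffic flow model, \emph{Vietnam J. Math.} 49 (2021), 957--985.

\bibitem{Bramson} M. Bramson, Convergence to equilibria for fluid models of FIFO queueing networks, \emph{Queueing Systems} 22 (1996), 5--45.

\bibitem{CLW} W. Chen, C. Liu and Z. Wang, Global feedback stabilization for a class of nonlocal transport equations: the continuous and discrete case, \emph{SIAM J. Control Optim.} 55 (2017), 760--784.

\bibitem{CSW} J. Chu, P. Shang and Z. Wang, Controllability and stabilization of a conservation law modeling a highly re-entrant manufacturing system, \emph{Nonlinear Anal.} 189 (2019), 111577.

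\bibitem{CY} K. L. Cooke and J. A. Yorke, Some equations modelling growth processes and gonorrhea epidemics, \emph{Math. Biosci.} 16 (1973), 75--101.

\bibitem{CKW} J.-M. Coron, M. Kawski and Z. Wang, Analysis of a conservation law modeling a highly re-entrant manufacturing system, \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010), 1337--1359.

\bibitem{CW12} J.-M. Coron and Z. Wang, Controllability for a scalar conservation law with nonlocal velocity, \emph{J. Differential Equations} 252 (2012), 181--201.

\bibitem{CW13} J.-M. Coron and Z. Wang, Output feedback stabilization for a scalar conservation law with a nonlocal velocity, \emph{SIAM J. Math. Anal.} 45 (2013), 2646--2665; arXiv:1301.6594.

\bibitem{Cruz} R. L. Cruz, A calculus for network delay, Part I: Network elements in isolation, \emph{IEEE Trans. Inform. Theory} 37 (1991), 114--131.

\bibitem{DCP} S. Devasia, D. Chen and B. Paden, Nonlinear inversion-based output tracking, \emph{IEEE Trans. Automat. Control} 41 (1996), 930--942.

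\bibitem{GHW} S. G\"ottlich, M. Herty and G. Weldegiyorgis, Input-to-state stability of a scalar conservation law with nonlocal velocity, arXiv:2011.03393.

\bibitem{KK} I. Karafyllis and M. Krstic, Stability results for the continuity equation, \emph{Systems Control Lett.} 135 (2020), 104594; arXiv:1908.05995.

\bibitem{LaMarca} M. La Marca, D. Armbruster, M. Herty and C. Ringhofer, Control of continuum models of production systems, \emph{IEEE Trans. Automat. Control} 55 (2010), 2511--2526.

\bibitem{Londen} S.-O. Londen, On a nonlinear Volterra integral equation, \emph{J. Differential Equations} 14 (1973), 106--120.

\bibitem{PW} A. L. Puha and R. J. Williams, Invariant states and rates of convergence for a critical fluid model of a processor sharing queue, \emph{Ann. Appl. Probab.} 14 (2004), 517--554.

\bibitem{SW} P. Shang and Z. Wang, Analysis and control of a scalar conservation law modeling a highly re-entrant manufacturing system, \emph{J. Differential Equations} 250 (2011), 949--982; arXiv:1003.4411.

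\bibitem{COCV} Z. Wang and coauthors, Semi-global stabilization of a nonlinear transport equation with nonlocal velocity, \emph{ESAIM Control Optim. Calc. Var.} 31 (2025), Article 29, doi:10.1051/cocv/2025019.

\end{thebibliography}
\end{document}
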